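# Counting polynomials with prescribed fixed-point multipliers by one perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugiyama determined the cardinality and local structure of every fibre of the fixed-point multiplier map on the moduli space of polynomials with simple fixed points. We give a short proof of all three of his main theorems. We perturb the fixed-point indices to generic ones, count the solutions by Bézout's theorem, and count them again according to how the fixed points cluster as the perturbation tends to zero. Every solution that occurs is simple, so no intersection multiplicity has to be computed.

## 1. Introduction

### 1.1. The theorems

Let $\mathrm{MP}_d$ be the space of affine conjugacy classes of complex polynomials of degree $d$. Let $\Phi$ send a class to its unordered fixed-point multipliers $\lambda_1,\dots,\lambda_d$. As in [S1], we assume that no $\lambda_i$ equals $1$. We use the *indices* $m_i=1/(1-\lambda_i)$ as coordinates, so the target of $\Phi$ is $\widetilde V=V/\mathfrak S_d$, where
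$$V=V_d=\Big\{m\in(\mathbb C^*)^d:\ \sum m_i=0\Big\}.$$
Write $\mathrm{pr}:V\to\widetilde V$ for the projection, $\bar m=\mathrm{pr}(m)$, and $\nu(m)=\#\Phi^{-1}(\bar m)$.

For $I\subseteq\{1,\dots,d\}$ put $m_I=(m_i)_{i\in I}$ and $m(I)=\sum_{i\in I}m_i$. We use three families:

- $\mathcal I(m)$ consists of the nonempty proper subsets $I$ with $m(I)=0$.
- $\mathcal K(m)$ consists of the nonempty subsets on which $m$ is constant.
- $\Pi(m)$ consists of the partitions of $\{1,\dots,d\}$ into blocks $I$ with $m(I)=0$, including the one-block partition.

Let $V(\mathcal I,\mathcal K)$, $V(\mathcal I,*)$ and $V(*,\mathcal K)$ be the subsets of $V$ on which the indicated families are prescribed. A tilde denotes the image in $\widetilde V$. Finally, $(x)_k=x(x-1)\cdots(x-k+1)$ and $(x)_0=1$.

The following are Main Theorems I–III of [S1]. In them, $d\ge4$.

**Theorem I.** *Let $m,m'\in V$.*

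1. *We have $0\le\nu(m)\le(d-2)!$.*
2. *The number $\nu(m)$ can be computed in finitely many steps from $\mathcal I(m)$ and $\mathcal K(m)$.*
3. *If $\mathcal I(m)\subseteq\mathcal I(m')$ and $\mathcal K(m)\subseteq\mathcal K(m')$, then $\nu(m)\ge\nu(m')$.*
4. *We have $\nu(m)=(d-2)!$ if and only if $\mathcal I(m)=\emptyset$ and the $m_i$ are distinct.*
5. *If $m$ is proportional to an integer vector $c$ with $\sum|c_i|\le2(d-2)$, then $\nu(m)=0$.*
6. *The converse of (5) holds.*
7. *If $m$ is proportional to an integer vector $c$ with $|c_i|\le2$ and $\sum|c_i|=2(d-1)$, then $\Phi^{-1}(\bar m)$ contains $w+\beta(w^2-1)U_{d-2}(w)$ for some $\beta\neq0$. Here $U_{d-2}$ is the Chebyshev polynomial of the second kind.*

In [S1], part (6) is proved for $d\le7$ and conjectured for larger $d$. We prove it for all $d$.

**Theorem II.**

1. *Let $m,m'\in V(\mathcal I,\mathcal K)$. There are open neighbourhoods $\widetilde U,\widetilde U'$ of $\bar m,\bar m'$ and biholomorphisms*
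$$L:U\to U',\qquad \widetilde L:\widetilde U\to\widetilde U',\qquad \mathfrak L:\Phi^{-1}(\widetilde U)\to\Phi^{-1}(\widetilde U'),$$
*where $U,U'$ are the components of $\mathrm{pr}^{-1}(\widetilde U),\mathrm{pr}^{-1}(\widetilde U')$ containing $m,m'$. They satisfy $L(m)=m'$, $\mathrm{pr}\circ L=\widetilde L\circ\mathrm{pr}$ and $\Phi\circ\mathfrak L=\widetilde L\circ\Phi$, and $L$ preserves $\mathcal I(\cdot)$ and $\mathcal K(\cdot)$.*
2. *The map $\Phi$ is (a) proper over $\widetilde V(\mathcal I,*)$ and (b) a local homeomorphism over $\widetilde V(*,\mathcal K)$. Moreover, (c) each component of $\Phi^{-1}(\widetilde V(\mathcal I,\mathcal K))$ is an unbranched covering of $\widetilde V(\mathcal I,\mathcal K)$.*

The third theorem is the algorithm behind I(2). For any $d\ge2$ and $m\in V_d$, define $e_\pi$ for $\pi\in\Pi(m)$, starting from the finest partitions, by
$$\prod_{I\in\pi}(|I|-1)!=\sum_{\substack{\pi'\in\Pi(m)\\ \pi'\text{ refines }\pi}}e_{\pi'}\prod_{I\in\pi}(|I|-1)_{\chi_I(\pi')-1}.\tag{1}$$
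The sum includes $\pi'=\pi$, and $\chi_I(\pi')$ is the number of blocks of $\pi'$ inside $I$. Put
$$s(m)=(d-2)!-\sum_{\pi\in\Pi(m),\ |\pi|\ge2}e_\pi\,(d-2)_{|\pi|-2}.\tag{2}$$

Let $v_1,\dots,v_q$ be the distinct entries of $m$, with multiplicities $\kappa_1,\dots,\kappa_q$. Put $g_j=\gcd(\kappa_1,\dots,\kappa_j-1,\dots,\kappa_q)$. Let $D$ be the set of positive integers that divide some $g_j$. They all divide $d-1$.

An element $t\ge2$ of $D$ divides $g_j$ for exactly one $j$. Let $m[t]\in V_{(d-1)/t+1}$ consist of $\lfloor\kappa_i/t\rfloor$ copies of $tv_i$ for each $i$, followed by one copy of $v_j$. Put $m[1]=m$. Define $\nu_t$ for $t\in D$, by descending induction, through
$$\sum_{b\in D,\ t\mid b}\frac tb\,\nu_b=\frac{s(m[t])}{\prod_i\lfloor\kappa_i/t\rfloor!}.\tag{3}$$
These numbers are called $c_t$ in [S1].

**Theorem III.** *The numbers $e_\pi$, $s(m)$ and $\nu_t$ are nonnegative integers, and $\nu(m)=\sum_{t\in D}\nu_t$.*

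### 1.2. Earlier proofs

Fujimura [F] found the generic count $(d-2)!$. The difficulty is to count when partial sums of $m$ vanish. Three approaches to this are known.

- **Excess intersection.** Sugiyama [S1] studies the equations $\sum m_iz_i^k=0$. He extends Bézout's theorem to excess and embedded components and computes their multiplicities by inductive estimates. In [S2] he converts the recursion into the closed formula (13) below by a substantial combinatorial argument.
- **Compactified strata.** Chen and Prado [CP] prove the closed formula, more generally for differentials with poles of any order. They use intersection theory on compactified strata, including the global residue condition, divisor class relations and Segre classes. Gendron and Tahar [GT1] had treated generic residues and a single vanishing sum by flat geometry.
- **Weighted trees.** Kochetkov [K] obtained the same formula for weighted plane trees. Lu and Song gave a proof by bijections and Stirling inversion [LS1] and treated trees with symmetries [LS2]. To deduce Sugiyama's count this way, one also needs the correspondence between trees and differentials with real residues, and a passage to complex residues.

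The criterion in I(5)–(6) is now known in all degrees. For integer weights it is due to Boccara [B] and Zannier [Z], with a simple proof by Pakovich and Zvonkin [PZ]. For complex residues see [GT2]. For work on residue maps in the spirit of Theorem II, see [R].

### 1.3. What is new

The contribution is the proof of the counting identity, Proposition 2. Sections 2 and 3 prove it directly for complex indices, using only the residue theorem, the implicit function theorem, and Bézout's theorem for a system with simple solutions and none at infinity. These two sections replace Sections 5–8 of [S1]. They need no excess intersection, compactification of moduli, flat surfaces or trees.

Some ingredients are familiar. For simple poles, Lemma 1(c) is the power-sum argument of [F, S1, K]. Its general statement is due to [GT1], and we observe that the same elementary argument proves it. Lemma 1(a) and (b) are well known, and (b) also excludes degenerations in [CP]. Comparing special weights with nearby generic ones is an idea used for trees in [K, GT1].

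Sections 4–6 deduce the three theorems in full. Sections 4 and 5 streamline Sugiyama's own deductions. Section 6 replaces his case check for I(6) by an edge exchange from [PZ]. That step alone uses Riemann's existence theorem. Section 7 recovers the closed formula. No result of [S1] or of the later counting papers is assumed.

## 2. The residue map

Let $n=(n_1,\dots,n_l)$ be positive integers with sum $d\ge2$. Put
$$A_n=\Big\{a\in\mathbb C^l:\sum n_ua_u=0\Big\},\qquad H_l=\Big\{r\in\mathbb C^l:\sum r_u=0\Big\},\qquad Q_a(w)=\prod_u(w-a_u)^{n_u}.$$
Let $X_n\subseteq A_n$ be the set of points with distinct coordinates. Define
$$\rho_n:X_n\to H_l,\qquad \rho_n(a)_u=\operatorname{Res}_{w=a_u}\frac{dw}{Q_a(w)}.$$
This map is homogeneous of degree $1-d$. When $n=(1,\dots,1)$ we write $X_d$ and $\rho$, so that
$$\rho(z)_i=\frac1{Q_z'(z_i)}=\prod_{j\ne i}(z_i-z_j)^{-1}.$$
When $n$ lists the block sizes of a partition $\pi$, we write $A_\pi$, $X_\pi$ and $\rho_\pi$. Call $r\in H_l$ *generic* if none of its nonempty proper subsums vanishes.

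**Lemma 1.**

(a) *The map $\rho_n$ is a local biholomorphism.*

(b) *If $l\ge2$, then $\rho_n$ never takes the value $0$.*

(c) *Every generic $r$ has exactly $(d-1)_{l-1}$ preimages.*

*Proof.* For $l=1$ both spaces are points, so assume $l\ge2$.

Suppose the differential of $\rho_n$ kills a tangent vector $\dot a\in A_n$. The corresponding derivative of $1/Q_a$ is
$$\frac1{Q_a(w)}\sum_u\frac{n_u\dot a_u}{w-a_u}.$$
It has zero residues and is $O(w^{-d-2})$ at infinity. Its primitive vanishing at infinity is therefore rational, with at most $d$ poles counted with multiplicity and a zero of order at least $d+1$. So the primitive is identically zero, and $\dot a=0$. This proves (a).

For any $a\in A_n$ and $1\le k\le l-1$, put
$$F_k(w)=\int_0^w x^{k-1}\prod_u(x-a_u)^{n_u-1}\,dx.$$
This polynomial has degree $d-l+k$ in $w$ and is homogeneous of that degree in $(w,a)$. It has the following Vandermonde property.

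$(*)$ *If the coordinates of $a$ take exactly $j$ values, then $1,F_1,\dots,F_{j-1}$ restrict to a basis of the functions on these $j$ points.*

Indeed, the derivative of a linear combination is divisible by $\prod(w-a_u)^{n_u-1}$. If the combination vanishes at the $j$ points, it therefore has at least $d-l+j$ zeros with multiplicity. Its degree is smaller than that, so it is zero.

For $r\in H_l$ put $E_k(a,r)=\sum_ur_uF_k(a_u)$ and $E=(E_1,\dots,E_{l-1})$. Let $a\in X_n$. Since $F_k-F_k(a_u)$ vanishes to order at least $n_u$ at $a_u$, the number $E_k(a,\rho_n(a))$ is the sum of the finite residues of $F_k/Q_a$. Expanding at infinity gives
$$E(a,\rho_n(a))=\eta:=\Big(0,\dots,0,\frac1{d-1}\Big).$$
This proves (b).

Now fix a generic $r$ and consider the polynomial system $E(a,r)=\eta$ on $A_n\cong\mathbb C^{l-1}$. On $X_n$ we have
$$E(a,r)-\eta=E\big(a,\,r-\rho_n(a)\big),$$
and $E(a,\cdot):H_l\to\mathbb C^{l-1}$ is a linear isomorphism by $(*)$. So the solutions in $X_n$ are exactly the points of $\rho_n^{-1}(r)$, and they are simple by (a).

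If $a\in A_n$ is nonzero, its coordinates take $j\ge2$ values. Then $E_1,\dots,E_{j-1}$ cannot all vanish at $(a,r)$: by $(*)$, the sum of $r$ over each group of equal coordinates would be zero. This has two consequences. First, every solution of $E(a,r)=\eta$ has $j=l$, so it lies in $X_n$. Second, $E(a,r)=0$ forces $a=0$, so there are no solutions at infinity. By Bézout's theorem the number of solutions is
$$\prod_{k=1}^{l-1}(d-l+k)=(d-1)_{l-1}.\qquad\square$$

## 3. The counting identity

For $d\ge2$ and $m\in V_d$, let $N(m)=\#\rho^{-1}(m)$. This is finite, because the fibre is algebraic and, by Lemma 1(a), discrete. By homogeneity, $N(m)$ is unchanged when $m$ is multiplied by a nonzero scalar.

**Proposition 2.** *For every $m\in V_d$,*
$$(d-1)!=\sum_{\pi\in\Pi(m)}(d-1)_{|\pi|-1}\prod_{I\in\pi}N(m_I).\tag{4}$$

*Proof.* Fix a generic $r\in H_d$, for instance $(1,\dots,1,1-d)$. For small $\varepsilon>0$ the vector $m+\varepsilon r$ is generic. By Lemma 1(c), the equation
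$$\varepsilon\rho(z)=m+\varepsilon r,\qquad z\in X_d,\tag{5}$$
has exactly $(d-1)!$ solutions. We count them again as $\varepsilon\to0$.

Let $\pi\in\Pi(m)$. Its blocks have at least two elements, since no $m_i$ is zero. Each $z\in H_d$ can be written uniquely as
$$z_i=a_I+\varepsilon^{1/(|I|-1)}y_i\quad(i\in I\in\pi),\qquad a\in A_\pi,\quad y_I\in H_{|I|}.\tag{6}$$
Thus $a_I$ is the barycentre of a block and $y_I$ is its magnified shape. Call $(\pi,a,y)$ a *limit datum* if $a\in X_\pi$, every $y_I$ lies in $X_{|I|}$, and
$$\rho_\pi(a)=(r(I))_{I\in\pi},\qquad \gamma_I(a)\,\rho(y_I)=m_I\quad(I\in\pi),\tag{7}$$
where $\gamma_I(a)=\prod_{J\in\pi,\,J\ne I}(a_I-a_J)^{-|J|}\neq0$.

The vector $(r(I))_{I\in\pi}$ is generic. So Lemma 1(c) gives $(d-1)_{|\pi|-1}$ choices of $a$, and for each of them there are $N(m_I)$ choices of $y_I$. The right side of (4) is therefore the number of limit data. We match these data with the solutions of (5).

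**Step 1: each limit datum gives one solution.** Fix a datum $(\pi,a^0,y^0)$ and small disjoint circles $\Gamma_I$ around the points $a^0_I$. Write $\varepsilon=\tau^{(d-1)!}$, so that (6) is polynomial in $(a,y,\tau)$. The functions
$$S_I=\frac1{2\pi\sqrt{-1}}\oint_{\Gamma_I}\frac{dw}{Q_z(w)},\qquad R_i=\rho(y_I)_i\prod_{j\notin I}(z_i-z_j)^{-1}\quad(i\in I)$$
are holomorphic near $(a^0,y^0,0)$, and $\sum_IS_I=0$. For small $\tau>0$ we have $z\in X_d$ and
$$R_i=\varepsilon\rho(z)_i,\qquad\sum_{i\in I}R_i=\varepsilon S_I.$$
Since $m(I)=0$, equation (5) is equivalent to the following $d-1$ equations in the $d-1$ unknowns $(a,y)$:
$$\begin{aligned}S_I&=r(I)&&\text{for all blocks but one},\\ R_i&=m_i+\varepsilon r_i&&\text{for all but one $i$ in each block}.\end{aligned}$$

At $\tau=0$ this is (7) with its redundant equations omitted. There $S$ does not depend on $y$, so the Jacobian is block triangular. Its diagonal blocks are the differential of $\rho_\pi$ at $a^0$ and nonzero multiples of the differentials of $\rho$ at the $y^0_I$. They are invertible by Lemma 1(a).

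By the implicit function theorem, for each small $\varepsilon>0$ there is exactly one solution with $(a,y)$ in a fixed small neighbourhood of $(a^0,y^0)$, and it tends to $(a^0,y^0)$. Different data give different solutions for small $\varepsilon$, because $\lim z$ determines $\pi$, and then (6) determines $a$ and $y$.

**Step 2: there are no other solutions.** It suffices to show that every sequence of solutions with $\varepsilon\to0$ has a subsequence whose coordinates (6), for a suitable $\pi$, converge to a limit datum. We pass to subsequences freely.

We use one observation three times. Suppose points $x\in X_k$ converge to $x^0\in H_k$. Let $\theta$ be the partition into *clusters* of equal coordinates of $x^0$, and let $b\in X_\theta$ list their positions. If $x^0\ne0$, there are at least two clusters. Suppose also that holomorphic functions $\psi$ converge to a constant $\gamma$, uniformly near the points $b_J$. Integrating $\psi/Q_x$ around $b_J$ gives
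$$\sum_{i\in J}\psi(x_i)\rho(x)_i\longrightarrow\gamma\,\rho_\theta(b)_J\qquad(J\in\theta).\tag{8}$$

*(i) The solutions stay bounded.* Otherwise write $z=hx$ with $h\to+\infty$, $\|x\|=1$ and $x\to x^0$. Summing (5) over a cluster $J$ of $x^0$ and using (8) with $\psi=1$, we get
$$\frac{m(J)}\varepsilon+r(J)=h^{1-d}\sum_{i\in J}\rho(x)_i\longrightarrow0.$$
Hence $m(J)=r(J)=0$, which contradicts the genericity of $r$.

*(ii) The positions converge.* We may now assume that $z$ converges. Let $\pi$ be the partition into clusters of its limit, with positions $a^0$. By (5) and (8),
$$\frac{m(I)}\varepsilon+r(I)\longrightarrow\rho_\pi(a^0)_I\qquad(I\in\pi).$$
So $m(I)=0$ for every block, and $a^0=\lim a$ satisfies the first equation of (7).

*(iii) The shapes converge.* Fix $I\in\pi$ and put $k=|I|$. Write $y_I=hx$ with $h>0$, $\|x\|=1$ and $x\to x^0$. The actual size of this cluster is $\delta=\varepsilon^{1/(k-1)}h=\|(z_i-a_I)_{i\in I}\|$, which tends to $0$. For $i\in I$, equation (5) reads
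$$\psi(x_i)\rho(x)_i=h^{k-1}(m_i+\varepsilon r_i),\qquad\text{where }\ \psi(w)=\prod_{j\notin I}(a_I+\delta w-z_j)^{-1}.\tag{9}$$
The functions $\psi$ tend to $\gamma_I(a^0)\ne0$, uniformly on compact sets.

Suppose two coordinates of $x^0$ coincide. Then some $\rho(x)_i$ tends to infinity, so $h\to\infty$ by (9). Let $\theta$ and $b$ describe the clusters of $x^0$. Summing (9) over $J\in\theta$ and using (8), we get
$$h^{k-1}m(J)+\delta^{k-1}r(J)\longrightarrow\gamma_I(a^0)\,\rho_\theta(b)_J.$$
Since $h\to\infty$ and $\delta\to0$, this forces first $m(J)=0$ and then $\rho_\theta(b)_J=0$. This holds for every $J$, contradicting Lemma 1(b).

So $x^0$ has distinct coordinates. Since $m_i\neq0$, equation (9) shows that $h$ has a finite nonzero limit. It also shows that the limit of $y_I=hx$ satisfies the second equation of (7). $\square$

For example, (4) gives $6=N(m)+3$ for $m=(1,-1,2,-2)$, and $6=N(m)+3+3$ for $m=(1,-1,1,-1)$.

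## 4. Counting conjugacy classes

For $z\in X_d$, the polynomial $w-Q_z(w)$ has fixed points $z_i$ with indices $\rho(z)_i$. Every polynomial of degree $d$ with simple fixed points is conjugate to one of this form: make the leading coefficient $-1$ and the sum of the fixed points $0$. The conjugacies preserving this normalization are the maps $w\mapsto\omega w$, where $\omega$ lies in the group $\mu_{d-1}$ of $(d-1)$-th roots of unity. They replace $z$ by $\omega z$.

The action of $\mu_{d-1}$ on $X_d$ is free. So $Z=X_d/\mu_{d-1}$ is a complex manifold, and $\rho$ induces an $\mathfrak S_d$-equivariant local biholomorphism
$$p:Z\to V.$$
The normal form identifies $\Phi^{-1}(\widetilde V)$ with the complex space $Z/\mathfrak S_d$, and $\Phi$ with the map induced by $p$.

**Proof of Theorem III.** Given $\pi\in\Pi(m)$, multiply the identities (4) for the vectors $m_I$, $I\in\pi$. The result says that the products $\prod_{I\in\pi}N(m_I)$ satisfy the recursion (1), so they equal the $e_\pi$. Now divide (4) by $d-1$ and compare with (2). We obtain
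$$e_\pi=\prod_{I\in\pi}N(m_I),\qquad s(m)=\frac{N(m)}{d-1}=\#p^{-1}(m).\tag{10}$$
In particular these are nonnegative integers.

Let $Y=\{Q_z:\rho(z)=m\}$. The group $\mu_{d-1}$ acts on $Y$ by rotating the roots, and $\Phi^{-1}(\bar m)=Y/\mu_{d-1}$. For $t\mid d-1$, let $o_t$ be the number of orbits with stabilizer $\mu_t$, and let $Y_t$ be the set of points fixed by $\mu_t$. Then
$$\nu(m)=\sum_to_t,\qquad \#Y_t=\sum_{t\mid b\mid d-1}\frac{d-1}b\,o_b.$$
We claim that $Y_t$ is empty for $t\notin D$, and that
$$\#Y_t=\frac{N(m[t])}{\prod_i\lfloor\kappa_i/t\rfloor!}\qquad(t\in D).\tag{11}$$
By (10), $N(m[t])=\frac{d-1}t\,s(m[t])$. So the claim shows that the $o_t$ vanish outside $D$ and satisfy (3). Hence $o_t=\nu_t$, which proves the theorem.

For $t=1$, formula (11) just forgets the labels of roots with equal residues. Let $t\ge2$. Since $d\equiv1\pmod t$, an element $Q\in Y$ is fixed by $\mu_t$ exactly when $Q(w)=wP(w^t)$ for a polynomial $P$. Put $\widehat Q(x)=xP(x)$. Then
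$$\frac1{\widehat Q'(0)}=\frac1{Q'(0)},\qquad\frac1{\widehat Q'(\zeta^t)}=\frac t{Q'(\zeta)}\quad\text{for each nonzero root }\zeta\text{ of }Q.$$
Thus the nonzero roots of $Q$ fall into groups of $t$ with equal residues of $1/Q$. If $v_j$ is the residue at $0$, it follows that $t\mid g_j$, so $t\in D$.

For $t\in D$ with $t\geq 2$, the same formulas show that $Q\mapsto\widehat Q$ is a bijection from $Y_t$ onto the set of monic polynomials with simple roots, residue list $m[t]$, and last root $0$. By translation, placing the last root at $0$ is equivalent to centring the roots. So there are $N(m[t])$ such configurations of labelled roots. Forgetting the labels of the nonzero roots gives (11). $\square$

**Proof of I(2).** By (1) and (2), $s(m)$ is computed from $\mathcal I(m)$. The entries of $m[t]$ are sums of disjoint groups of entries of $m$, and these groups can be chosen from $\mathcal K(m)$ and $t$ alone. So $\mathcal I(m)$ and $\mathcal K(m)$ determine each $\mathcal I(m[t])$, and Theorem III applies. $\square$

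**Proof of I(1) and I(4).** Let $G\subseteq\mathfrak S_d$ be the stabilizer of $m$. The fibre of $\Phi$ is $p^{-1}(m)/G$, so (10) and (2) give
$$\nu(m)\le s(m)\le(d-2)!.$$

If $\mathcal I(m)=\emptyset$, the second inequality is an equality. Otherwise take $\pi\in\Pi(m)$ with the most blocks. Then $|\pi|\ge2$ and every $m_I$ is generic. So $e_\pi>0$ by Lemma 1(c), and the second inequality is strict.

If the $m_i$ are distinct, then $G$ is trivial and the first inequality is an equality. Otherwise $G$ contains a transposition $\sigma$. As $d\ge4$, it leaves at least two coordinates of any $z\in X_d$ in place, and one of them is nonzero. So $\sigma z=\omega z$ would force $\omega=1$, which is impossible. Hence $\sigma$ has no fixed point in $Z$, and $\nu(m)\le s(m)/2<(d-2)!$. $\square$

## 5. Local structure

We record three facts.

**(A)** If $s$ is constant on $W\subseteq V$, then $p^{-1}(W)\to W$ is a finite covering, possibly empty. Indeed, the $s$ disjoint local sections through one fibre exhaust all nearby fibres over $W$.

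**(B)** A nonempty stratum $V(\mathcal I,\mathcal K)$ is the complement of finitely many hyperplanes in the complex vector space
$$\{x\in H_d:\ x(I)=0\text{ for }I\in\mathcal I,\ \ x_i=x_j\text{ for }\{i,j\}\in\mathcal K\}.$$
So it is a connected manifold, dense in that space.

**(C)** Let $G$ be the stabilizer of $m$, which depends only on $\mathcal K(m)$. A small Euclidean ball $U\subseteq V$ centred at $m$ is $G$-invariant and disjoint from $\sigma U$ for $\sigma\notin G$. So $U$ is a component of $\mathrm{pr}^{-1}(\mathrm{pr}\,U)$, and
$$\mathrm{pr}\,U=U/G,\qquad\Phi^{-1}(\mathrm{pr}\,U)=p^{-1}(U)/G.$$

**Proof of I(3).** The map $\Phi$ is open over $\widetilde V$, because $\mathrm{pr}\circ p$ is open. Taking disjoint neighbourhoods of the points of $\Phi^{-1}(\bar m')$, we get $\nu\ge\nu(m')$ near $m'$. By (B), $m'$ lies in the closure of the stratum of $m$. By I(2), $\nu$ is constant on that stratum. $\square$

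**Proof of II(1).** By (B), there is a path $\ell$ from $m$ to $m'$ in $V(\mathcal I,\mathcal K)$. Let $\Delta$ be a small ball about $0$ in $H_d$. By compactness of the path, for $h\in\Delta$ the translate $\ell+h$ lies in $V$, and along it
$$\mathcal I(\ell+h)=\{I\in\mathcal I:h(I)=0\},\qquad\mathcal K(\ell+h)=\{K\in\mathcal K:h\text{ is constant on }K\}.$$
Put $U=m+\Delta$, $U'=m'+\Delta$ and $L(m+h)=m'+h$. Then $L$ preserves $\mathcal I(\cdot)$ and $\mathcal K(\cdot)$.

The function $s$ is constant along each path $\ell+h$. By (A), this path lifts uniquely from every point of $p^{-1}(m+h)$. Taking endpoints defines a map $p^{-1}(U)\to p^{-1}(U')$ over $L$, and the reversed paths define its inverse. Both maps are holomorphic. Indeed, after subdividing a lifted path, each is locally a finite composition of $p$, translations and local inverses of $p$.

Since $G$ fixes $\ell$ pointwise, uniqueness of lifts makes these maps $G$-equivariant. Passing to the quotients in (C) gives $\widetilde L$ and $\mathfrak L$. $\square$

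**Proof of II(2).** (a) The function $s$ is constant on $W=\mathrm{pr}^{-1}(\widetilde V(\mathcal I,*))$. By (A), $p$ is proper over $W$. The map $\mathrm{pr}$ is also proper. So for compact $C\subseteq\widetilde V(\mathcal I,*)$, the set $\Phi^{-1}(C)$ is the image of the compact set $p^{-1}(\mathrm{pr}^{-1}C)$.

(b) Let $W=\mathrm{pr}^{-1}(\widetilde V(*,\mathcal K))$. Take $m\in W$, and $U,G$ as in (C). The stabilizer of any point of $W\cap U$ lies in $G$ and has the same order as $G$. So $G$ fixes $W\cap U$ pointwise. The open map $\mathrm{pr}:W\to\widetilde V(*,\mathcal K)$ is therefore locally injective, hence a local homeomorphism.

It follows that $\mathrm{pr}\circ p$ is a local homeomorphism on $p^{-1}(W)$. This map is the open quotient map $p^{-1}(W)\to p^{-1}(W)/\mathfrak S_d$ followed by $\Phi$. So $\Phi$ is open and locally injective over $\widetilde V(*,\mathcal K)$.

(c) Over $\widetilde V(\mathcal I,\mathcal K)$, the map $\Phi$ is a local homeomorphism by (b), and its fibres have constant finite cardinality by I(2). As in (A), it is a covering.

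The set $\mathrm{pr}^{-1}(\widetilde V(\mathcal I,\mathcal K))$ is locally a single stratum: the families $\mathcal I(\cdot)$ and $\mathcal K(\cdot)$ have constant cardinalities on it, and they can only shrink near a point. By (B) and the proof of (b), $\widetilde V(\mathcal I,\mathcal K)$ is a connected manifold. So each component of the covering is again a covering. $\square$

## 6. Empty fibres

The fibre $\Phi^{-1}(\bar m)$ is empty exactly when $N(m)=0$. For an integer vector $c\in V$, we have $N(c)>0$ if and only if there are distinct points $z_i$ such that
$$B(w):=\prod_i(w-z_i)^{c_i}=1+O(w^{1-d})\qquad(w\to\infty).\tag{12}$$
To see this, centre the $z_i$ and write $B'/B=\sum c_i/(w-z_i)=P/Q_z$, where $P$ is a nonzero polynomial. Condition (12) says that $P$ is constant, that is, that $c$ is proportional to $\rho(z)$.

**Proof of I(5).** A function $B$ as in (12) has degree $\frac12\sum|c_i|$ and takes the value $1$ with multiplicity at least $d-1$. So $\sum|c_i|\ge2(d-1)$. $\square$

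**Proof of I(7).** Exactly two entries of $c$ are $\pm1$, and the others are $\pm2$. Since $\sum c_i=0$, the parity of $d$ decides whether those two entries agree, and $c$ is determined up to order and overall sign.

Let $T_{d-1}$ be the Chebyshev polynomial of the first kind. The function $B=(T_{d-1}-1)/(T_{d-1}+1)$ satisfies (12). Its zeros and poles are the points $z_k=\cos\frac{k\pi}{d-1}$ for $0\le k\le d-1$, with orders $1,-2,2,\dots,\pm1$. So after reordering, $m=\rho(z)/\beta'$ for some $\beta'\ne0$. These are the indices of $w-\beta'Q_z(w)$, and $Q_z$ is proportional to $(w^2-1)U_{d-2}(w)$. $\square$

For I(6) we use Riemann's existence theorem in the following standard form [LZ, Chapter 2].

> *For every connected bicoloured graph embedded in the sphere, with multiple edges allowed, there is a rational function whose zeros, poles and $1$-points correspond to the black vertices, white vertices and faces respectively. The multiplicity at a vertex is its degree. The multiplicity at a face is half its number of sides.*

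**Proof of I(6).** First let $c\in V$ be an integer vector with $N(c)=0$. Colour $i$ black if $c_i>0$ and white if $c_i<0$. Consider bicoloured forests on $\{1,\dots,d\}$ with positive integer edge weights that sum to $|c_i|$ at each vertex $i$.

Such forests exist. Join a black vertex $i$ to a white vertex $j$ with weight $\min(|c_i|,|c_j|)$, subtract this weight at both ends, discard the exhausted vertices, and continue by induction. Choose such a forest with the most edges.

Suppose it is a tree. Draw it in the sphere and replace each edge of weight $\alpha$ by $\alpha$ parallel edges. Then vertex $i$ has degree $|c_i|$, and the outer face has $2(d-1)$ sides. Apply Riemann's existence theorem and move the $1$-point of that face to infinity. This gives (12), contradicting $N(c)=0$.

So the forest is disconnected, and each component contains an edge. Let $ij$ and $i'j'$ be edges in different components, with $i,i'$ black. Suppose their weights satisfy $\alpha<\alpha'$. Replace them by edges $ij'$ and $i'j$ of weight $\alpha$ and an edge $i'j'$ of weight $\alpha'-\alpha$. This preserves all vertex sums. It splits the first component in two and attaches each piece to the second by one edge. The result is a forest with more edges, a contradiction.

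Thus edges in different components always have equal weights. Hence all edges have the same weight $\alpha$. Then $c/\alpha$ is an integer vector, and
$$\sum_i|c_i/\alpha|=2\cdot\#\{\text{edges}\}\le2(d-2).$$

Now let $m\in V$ be arbitrary with $N(m)=0$. The space
$$\Lambda=\{x\in H_d:\ x(I)=0\text{ for all }I\in\mathcal I(m)\}$$
is defined over $\mathbb Q$. The set $V(\mathcal I(m),*)$ is $\Lambda$ minus finitely many proper subspaces, and $N$ vanishes on it by (10). By the integer case, its rational points lie on the finitely many lines spanned by integer vectors $c$ with $\sum|c_i|\le2(d-2)$. A vector space over $\mathbb Q$ is not a finite union of proper subspaces. So $\Lambda$ is one of these lines, and it contains $m$. $\square$

This completes the proofs of Theorems I, II and III.

## 7. The closed formula

Proposition 2 also gives the formula of [S2], which is the simple-pole case of [CP].

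**Corollary 3.** *For every $m\in V_d$,*
$$(d-1)\,s(m)=\sum_{\pi\in\Pi(m)}(1-d)^{|\pi|-1}\prod_{I\in\pi}(|I|-1)!.\tag{13}$$

*Proof.* Work over the ring $\mathbb Q[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$ and write $x^I=\prod_{i\in I}x_i$. Summing over all nonempty $I$ with $m(I)=0$, put
$$\phi(u)=1+\sum_IN(m_I)\,x^Iu^{|I|},\qquad C(t)=\sum_I(|I|-1)!\,x^It^{|I|}.$$
The identities (4) for the vectors $m_I$ say that $[t^k]C=\frac1k[u^k]\phi^k$ for all $k\ge1$. By Lagrange inversion, this means that $C(t)=\log\phi(u)$ when $u=t\phi(u)$. Hence $t=ue^{-C(t)}$. A second Lagrange inversion gives
$$[u^d]\phi=[u^d]e^{C(t)}=\frac1d[t^{d-1}]\,C'e^{(1-d)C}=\frac1{1-d}[t^d]\,e^{(1-d)C}.$$
Comparing the coefficients of $x_1\cdots x_d$ and using (10) gives (13). $\square$

## References

[B] G. Boccara, *Cycles comme produit de deux permutations de classes données*, Discrete Math. 38 (1982), 129–142.

[CP] D. Chen and M. Prado, *Counting differentials with fixed residues*, arXiv:2307.04221.

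[F] M. Fujimura, *The moduli space of rational maps and surjectivity of multiplier representation*, Comput. Methods Funct. Theory 7 (2007), 345–360.

[GT1] Q. Gendron and G. Tahar, *Isoresidual fibration and resonance arrangements*, arXiv:2007.14872.

[GT2] Q. Gendron and G. Tahar, *Différentielles abéliennes à singularités prescrites*, arXiv:2103.03165.

[K] Yu. Yu. Kochetkov, *Enumeration of one class of plane weighted trees*, J. Math. Sci. 209 (2015), 282–291.

[LS1] S. Lu and Y. Song, *Enumeration of weighted plane trees by a permutation model*, arXiv:2601.07544.

[LS2] S. Lu and Y. Song, *Counting weighted bi-colored plane trees and their geometric applications*, arXiv:2606.21074.

[LZ] S. K. Lando and A. K. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer, 2004.

[PZ] F. Pakovich and A. K. Zvonkin, *Minimum degree of the difference of two polynomials over $\mathbb Q$, and weighted plane trees*, arXiv:1306.4141.

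[R] *The residual map as a stratified fibration over the resonance arrangement*, preprint, arXiv:2611.07499.

[S1] T. Sugiyama, *The moduli space of polynomial maps and their fixed-point multipliers*, Adv. Math. 322 (2017), 132–185; arXiv:0708.2512.

[S2] T. Sugiyama, *The moduli space of polynomial maps and their fixed-point multipliers: II. Improvement to the algorithm and monic centered polynomials*, Ergodic Theory Dynam. Systems (2023); arXiv:1802.07474.

[Z] U. Zannier, *On Davenport's bound for the degree of $f^3-g^2$ and Riemann's existence theorem*, Acta Arith. 71 (1995), 107–137.
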